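\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{fullpage}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the existence of list-avoiding orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a graph in which every vertex $v$ carries a list $F(v)$ of forbidden out-degrees. Bradshaw, Chen, Ma, Mohar, and Wu proved that $G$ can be oriented so as to avoid these lists if some orientation $D$ satisfies $|F(v)|\le \frac23\deg_D^+(v)-1$ at every vertex. Deng and Zhu recently replaced $\frac23$ by $1$, as conjectured by Akbari, Dalirrooyfard, Ehsani, Ozeki, and Sherkati. We give a short, self-contained proof of this stronger theorem. It consists of one extremal choice of a forest and a monomial, together with two elementary identities for the graph polynomial. We also recover the $(\sqrt2-1)$-bound and the vertex-ordering criterion of Bradshaw et al.\ in a few lines.
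\end{abstract}

\maketitle

\section{Introduction}

An \emph{orientation} $D$ of a graph $G$ selects one endpoint of every edge as its tail, and the \emph{out-degree} $\deg_D^+(v)$ counts the edges with tail $v$. Our graphs are finite and loopless, and they may have parallel edges. Let $\mathbb N=\{0,1,2,\dots\}$. For a map $F:V(G)\to 2^{\mathbb N}$, we call $D$ \emph{$F$-avoiding} if no vertex $v$ has $\deg_D^+(v)\in F(v)$. When the permitted out-degrees at each vertex form an interval, a theorem of Frank and Gy\'arf\'as~\cite{FG} decides whether such an orientation exists. For arbitrary lists, Akbari, Dalirrooyfard, Ehsani, Ozeki, and Sherkati~\cite{ADEOS} proposed two sufficient conditions that involve only the sizes of the lists.

\begin{conjecture}[\cite{ADEOS}]\label{conj:degree}
A graph $G$ has an $F$-avoiding orientation whenever $|F(v)|\le\frac12(\deg_G(v)-1)$ for all $v\in V(G)$.
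\end{conjecture}

\begin{conjecture}[\cite{ADEOS}]\label{conj:outdegree}
A graph $G$ has an $F$-avoiding orientation whenever some orientation $D$ of $G$ satisfies $|F(v)|\le\deg_D^+(v)-1$ for all $v\in V(G)$.
\end{conjecture}

Using the Combinatorial Nullstellensatz~\cite{Alon,AT}, Akbari et al.\ showed that $|F(v)|\le\frac14\deg_G(v)$ suffices. Bradshaw, Chen, Ma, Mohar, and Wu~\cite{BCMMW} then came closer to both conjectures. Their main results are the following.

\begin{theorem}[{\cite[Theorems 1.6 and 1.7]{BCMMW}}]\label{thm:BCMMW}
Each of the following conditions guarantees that $G$ has an $F$-avoiding orientation.
\begin{enumerate}
\item[(a)] Some orientation $D$ of $G$ satisfies $|F(v)|\le\frac23\deg_D^+(v)-1$ for all $v$.
\item[(b)] The minimum degree $\delta$ and the maximum degree $\Delta$ of $G$ satisfy $\Delta=e^{o(\delta)}$, and $|F(v)|\le(\sqrt2-1-o(1))\deg_G(v)$ for all $v$, where $o(1)$ is a suitable function that tends to $0$ as $\delta\to\infty$.
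\end{enumerate}
\end{theorem}

They derive both parts from a criterion for graphs with ordered vertices, whose proof uses Gottlieb's theorem~\cite{Gottlieb} on the rank of inclusion matrices. Part (a) then requires the rounding of a fractional subgraph, and part (b) requires the Lov\'asz Local Lemma. According to~\cite{DZ}, Wu, Yang, and Zhu later showed that $|F(v)|\le\frac13\deg_G(v)$ suffices. Very recently, Deng and Zhu~\cite{DZ} settled Conjecture~\ref{conj:outdegree}. The purpose of this paper is to give a short proof of their theorem and its corollary.

\begin{theorem}[\cite{DZ}]\label{thm:main}
If some orientation $D$ of $G$ satisfies
\[|F(v)|\le\max\{0,\ \deg_D^+(v)-1\}\]
for all $v\in V(G)$, then $G$ has an $F$-avoiding orientation.
\end{theorem}

\begin{corollary}[\cite{DZ}]\label{cor:half}
If $|F(v)|\le\max\{0,\ \frac12\deg_G(v)-1\}$ for all $v\in V(G)$, then $G$ has an $F$-avoiding orientation.
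\end{corollary}

Theorem~\ref{thm:main} contains Theorem~\ref{thm:BCMMW}(a). Since $(\frac12-\frac1\delta)\deg_G(v)\le\frac12\deg_G(v)-1$, Corollary~\ref{cor:half} gives Theorem~\ref{thm:BCMMW}(b) with the larger coefficient $\frac12-\frac1\delta$ and with no assumption on $\Delta$.

Deng and Zhu consider the smallest sets of arcs whose deletion from $D$ leaves an Alon--Tarsi digraph, and they show that one of these sets is a forest. For this they prove a cut identity, a cycle identity obtained by M\"obius inversion, and an exchange lemma that rests on a sum of squares over a family of forests. A further argument, by reversing cycles, spreads the loss of out-degree evenly over the forest. The Combinatorial Nullstellensatz then finishes the proof.

We also delete a forest, an idea that first appeared in~\cite{DZ}, and our Lemma~\ref{lem:cut} is a form of their cut identity. What is new here is the extremal argument of Section~\ref{sec:main}. Instead of fixing the out-degrees and searching for a forest, we let the forest and the out-degrees vary together. The deleted set is then a forest at every stage, and the cycle identity, the sum of squares, and the cycle reversals are not needed. We do not recover the additional conclusion of~\cite{DZ} that the forest can be taken to be a smallest such set. Our argument was suggested by the reduction to logarithmic forms in the theory of hypergeometric integrals (see~\cite{AK,ESV}), but it uses no result from that theory or from any other paper cited here.

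In Section~\ref{sec:coeff}, we reduce the problem to finding a nonzero coefficient in a graph polynomial. Section~\ref{sec:identities} gives two ways to pass from one nonzero coefficient to another, and in Section~\ref{sec:main} we combine them to prove Theorem~\ref{thm:main} and Corollary~\ref{cor:half}. Section~\ref{sec:order} is a supplement that reproves the ordering criterion of~\cite{BCMMW}, and Section~\ref{sec:conc} describes what remains open.

\section{A coefficient condition for an $F$-avoiding orientation}\label{sec:coeff}

In this section, we fix our notation and show that one suitable monomial is enough to produce an $F$-avoiding orientation.

Let $G=(V,E)$. For $s\in\mathbb Z^V$ and $X\subseteq V$, put $x^s=\prod_{v\in V}x_v^{s_v}$ and $s(X)=\sum_{v\in X}s_v$. Vectors are compared coordinatewise, and $\one_v$ is the unit vector at $v$. Give every edge a fixed reference direction. For $T\subseteq E$, the \emph{graph polynomial} of $G-T$ is
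\[f_T=\prod_{uv\in E\setminus T}(x_u-x_v),\]
where each edge $uv$ is written in its reference direction. Let $c(T,s)$ be the coefficient of $x^s$ in $f_T$; this is $0$ if $s$ has a negative entry. Choosing a term from each factor amounts to choosing a tail for each edge. Hence, as in~\cite{AT},
\begin{equation}\label{eq:expand}
f_T=\sum_O\sgn(O)\prod_{v\in V}x_v^{\deg_O^+(v)},
\end{equation}
where $O$ runs over the orientations of $G-T$, and $\sgn(O)$ is $1$ or $-1$ according as $O$ reverses an even or an odd number of reference directions.

The following lemma is the coefficient form of a theorem of Akbari et al.~\cite{ADEOS}; see also~\cite[Theorem 1.4]{BCMMW}. We prove it directly, by the familiar alternating sum that underlies the Combinatorial Nullstellensatz on a cube.

\begin{lemma}\label{lem:coeff}
If $c(T,s)\ne0$ and $|F(v)|\le s_v$ for all $v\in V$, then $G$ has an $F$-avoiding orientation.
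\end{lemma}

\begin{proof}
Orient $T$ arbitrarily, and let $q_v$ be the resulting out-degree of $v$. For each $v$, choose a real polynomial $p_v$ of degree exactly $s_v$ that vanishes at $a-q_v$ for every $a\in F(v)$. Expanding each $p_v$ in binomial coefficients gives
\[\prod_{v}p_v(z_v)=\sum_{0\le k\le s}\lambda_k\prod_v\binom{z_v}{k_v},\qquad\text{with }\lambda_s\neq0.\]
The polynomial $f_T$ does not change when every $x_v$ is replaced by $1+x_v$. Making this substitution in \eqref{eq:expand} and taking the coefficient of $x^k$, we get $\sum_O\sgn(O)\prod_v\binom{\deg_O^+(v)}{k_v}=c(T,k)$. Therefore
\[\sum_O\sgn(O)\prod_vp_v(\deg_O^+(v))=\sum_{0\le k\le s}\lambda_k\,c(T,k)=\lambda_s\,c(T,s)\ne0,\]
where the last equality holds because $f_T$ is homogeneous of degree $s(V)$. Thus some orientation $O$ of $G-T$ has $p_v(\deg_O^+(v))\neq0$ for all $v$. Together with the orientation of $T$, it is $F$-avoiding.
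\end{proof}

\section{Paths and cuts}\label{sec:identities}

In this section, we prove our two identities. The first moves a unit of exponent along a path of deleted edges. For a path with one edge, it is the standard recurrence for the coefficients of the graph polynomial.

\begin{lemma}\label{lem:path}
Let $P$ be a path from $w$ to $y$, possibly of length $0$, whose edges lie in $T$. If $c(T,s-\one_w)\ne0$, then $c(T,s-\one_y)\ne0$ or $c(T-g,s)\ne0$ for some edge $g$ of $P$.
\end{lemma}

\begin{proof}
Writing $x_w-x_y$ as a telescoping sum along $P$ gives $(x_w-x_y)f_T=\sum_{g\in E(P)}\pm f_{T-g}$. Comparing the coefficients of $x^s$, we obtain
\[c(T,s-\one_w)-c(T,s-\one_y)=\sum_{g\in E(P)}\pm\, c(T-g,s).\qedhere\]
\end{proof}

The second identity deletes an edge from a cut (compare~\cite[Section 3]{DZ}). Let $m_T(X)$ be the number of edges of $G-T$ with at least one endpoint in $X$, and let $m(X)=m_\emptyset(X)$.

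\begin{lemma}\label{lem:cut}
Let $X\subseteq V$. If $c(T,s)\ne0$ and $s(X)<m_T(X)$, then some edge $e\notin T$ joins a vertex of $X$ to a vertex $w\notin X$ and satisfies $c(T+e,s-\one_w)\ne0$.
\end{lemma}

\begin{proof}
Let $O$ be an orientation of $G-T$ with out-degree vector $s$. Of the $m_T(X)$ edges that meet $X$, exactly $s(X)$ have their tail in $X$, so exactly $m_T(X)-s(X)$ are directed into $X$ from outside. We count the pairs $(O,e)$ in which $e$ is directed into $X$ from outside, with weight $\sgn(O)$. For a fixed edge $e$ with outer endpoint $w$, deleting $e$ gives a bijection from these pairs to the orientations of $G-(T+e)$ with out-degree vector $s-\one_w$. It multiplies all signs by the same factor $\pm1$. Hence, by \eqref{eq:expand},
\[\bigl(m_T(X)-s(X)\bigr)\,c(T,s)=\sum_{\substack{e=vw\in E\setminus T\\ v\in X,\ w\notin X}}\pm\, c(T+e,s-\one_w).\]
The left side is nonzero, so some term on the right is nonzero.
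\end{proof}

\section{A proof of Conjecture \ref{conj:outdegree}}\label{sec:main}

In this section, we find the monomial that Lemma~\ref{lem:coeff} asks for. We aim at a target exponent vector $t$. A vertex whose exponent exceeds its target will serve as the root of a tree of deleted edges. Lemma~\ref{lem:path} lets a root supply the other vertices of its tree, and Lemma~\ref{lem:cut} lets a tree without a root reach one that has a root. A \emph{forest} is an acyclic set $T\subseteq E$, and its \emph{trees} are the components of $(V,T)$, including isolated vertices.

\begin{theorem}\label{thm:forest}
Suppose that $t\in\mathbb Z^V$ satisfies
\begin{equation}\label{eq:hall}
t(X)\le m(X)-|X|+1\qquad\text{for every nonempty }X\subseteq V.
\end{equation}
Then there are a forest $T$ and a vector $s\ge t$ such that $c(T,s)\ne0$.
\end{theorem}

\begin{proof}
Call a vertex $y$ a \emph{root} of a vector $s$ if $s_y>t_y$. Call a pair $(T,s)$ \emph{admissible} if $c(T,s)\neq0$ and $T$ is a forest with at most one root of $s$ in each tree. Admissible pairs exist, because we may take $T=\emptyset$ and any monomial $x^s$ of the nonzero polynomial $f_\emptyset$. For an admissible pair, let $R$ be the set of vertices whose tree contains no root. Choose an admissible pair $(T,s)$ so that
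\begin{enumerate}
\item[(i)] $\sum_v|s_v-t_v|$ is as small as possible, and
\item[(ii)] subject to (i), $|R|$ is as large as possible.
\end{enumerate}
Suppose for a contradiction that $s_a<t_a$ for some vertex $a$.

\medskip\noindent\emph{Case 1: $a\notin R$.}
Let $y$ be the root in the tree of $a$. Apply Lemma~\ref{lem:path} to the vector $s+\one_a$ and the path in $T$ from $a$ to $y$. We find that
\[c(T,s+\one_a-\one_y)\ne0\qquad\text{or}\qquad c(T-g,s+\one_a)\ne0\ \text{ for some }g\in T.\]
Since $s_a<t_a$ and $s_y>t_y$, both vectors are closer to $t$ than $s$ is, and neither has a new root. Either way we have an admissible pair that contradicts (i).

\medskip\noindent\emph{Case 2: $a\in R$.}
As $R$ contains $a$ and contains no root, $s(R)<t(R)$. As $R$ is a nonempty union of trees, at most $|R|-1$ edges of $T$ meet $R$. Hence, by \eqref{eq:hall},
\[s(R)<t(R)\le m(R)-|R|+1\le m_T(R).\]
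Lemma~\ref{lem:cut} now gives an edge $e=vw\notin T$ with $v\in R$, $w\notin R$, and $c(T+e,s-\one_w)\ne0$. This edge joins a tree without a root to a tree with exactly one root, say $y$. Thus $T+e$ is again a forest with at most one root of $s$ in each tree. Let $P$ be the path in $T$ from $w$ to $y$. By Lemma~\ref{lem:path}, applied to $T+e$,
\[c(T+e,s-\one_y)\ne0\qquad\text{or}\qquad c(T+e-g,s)\ne0\ \text{ for some }g\in E(P).\]
In the first event, $(T+e,s-\one_y)$ is admissible and contradicts (i). In the second, $(T+e-g,s)$ is admissible and has the same vector $s$. Deleting $g$ from $T+e$ separates $y$ from both $w$ and the old tree of $v$, and the other trees in $R$ are untouched. So every vertex of $R\cup\{w\}$ now lies in a tree without a root, which contradicts (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:half}]
For the theorem, let $t_v=\deg_D^+(v)-1$, and for the corollary, let $t_v=\lfloor\frac12\deg_G(v)\rfloor-1$. Every $X\subseteq V$ satisfies $\sum_{v\in X}\deg_D^+(v)\le m(X)$ and $\sum_{v\in X}\deg_G(v)\le2m(X)$, so \eqref{eq:hall} holds in both cases. Theorem~\ref{thm:forest} gives $T$ and $s\ge t$ with $c(T,s)\ne0$. The entries of $s$ are nonnegative, so $|F(v)|\le\max\{0,t_v\}\le s_v$ for all $v$. Now apply Lemma~\ref{lem:coeff}.
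\end{proof}

\section{Graphs with ordered vertices}\label{sec:order}

In this section, we show that the main tool of~\cite{BCMMW} follows from Lemma~\ref{lem:coeff} and the one-edge case of Lemma~\ref{lem:path}. Fix a linear order on $V$. For a spanning subgraph $H$ of $G$, let $\deg_H^L(v)$ and $\deg_H^R(v)$ count the edges of $H$ that join $v$ to earlier and to later vertices, respectively. The criterion is stated in~\cite{BCMMW} for forbidden values of $\deg^+(v)-\deg^-(v)$. This is equivalent to the version below, since that difference and the out-degree determine each other.

\begin{theorem}[{\cite[Theorem 2.1]{BCMMW}}]\label{thm:order}
If some spanning subgraph $H$ of $G$ satisfies
\[|F(v)|\le\deg_G^L(v)-2\deg_H^L(v)+\deg_H^R(v)\]
for all $v\in V$, then $G$ has an $F$-avoiding orientation.
\end{theorem}

\begin{proof}
Start with $T=E(H)$ and $s_v=\deg_G^L(v)-\deg_H^L(v)$. Then $c(T,s)=\pm1$, because $x^s$ is the leading monomial of $f_T$ in the lexicographic order that ranks later variables higher. Now treat each edge $g=wy$ of $H$ once, where $w$ precedes $y$. By Lemma~\ref{lem:path}, applied to the vector $s+\one_w$ and the path $g$, we can replace $(T,s)$ by $(T,s+\one_w-\one_y)$ or by $(T-g,s+\one_w)$ and keep $c(T,s)\ne0$. This step raises $s_w$ by one, lowers $s_y$ by at most one, and leaves all untreated edges of $H$ in $T$. At the end, $s_v\ge\deg_G^L(v)-2\deg_H^L(v)+\deg_H^R(v)$ for all $v$, and Lemma~\ref{lem:coeff} applies.
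\end{proof}

\section{Conclusion}\label{sec:conc}

Corollary~\ref{cor:half} reaches the bound of Conjecture~\ref{conj:degree} at vertices of even degree, but it allows one forbidden value too few at vertices of odd degree at least $3$. We do not close this gap. By Lemma~\ref{lem:coeff}, it would be closed by a positive answer to the following question, which is~\cite[Question 6.1]{BCMMW} with the bound rounded down.

\begin{question}
Does every graph $G=(V,E)$ admit $T\subseteq E$ and $s\in\mathbb N^V$ such that $c(T,s)\ne0$ and $s_v\ge\lfloor\frac12(\deg_G(v)-1)\rfloor$ for all $v\in V$?
\end{question}

The hypothesis on $t$ enters the proof of Theorem~\ref{thm:forest} only in Case 2, where we allow for as many as $|R|-1$ deleted edges inside $R$. The same inequality would hold for $t_v=\lfloor\frac12(\deg_G(v)-1)\rfloor$ if there were at most $|R|/2$ such edges, but we do not know how to keep the deleted set this sparse.

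\end{document}
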